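\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,fullpage,hyperref}

\newcommand{\UU}{\mathcal{U}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\NB}{\overline{N}}
\newcommand{\complete}{\textsc{complete}}
\DeclareMathOperator{\sol}{sol}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{alg}{Algorithm}
\newtheorem{proc}{Procedure}
\newtheorem{rul}{Rule}
\newtheorem*{vois}{Neighbouring function}

\title{Polynomial-delay enumeration of minimal cograph completions and deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of listing all inclusion-wise minimal ways of turning an arbitrary graph into a cograph by adding edges, or by deleting edges. Brosse, Lagoutte, Limouzy, Mary and Pastor listed the maximal induced sub-cographs of a graph with polynomial delay and left these two edge versions open. We solve both with a deterministic polynomial-delay algorithm, which uses exponential space. The algorithm explores a solution graph in which some transitions require a choice among exponentially many options. We show that in every such situation, enough solutions lead to the same choice for them to share the options, each trying polynomially many.
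\end{abstract}

\section{Introduction}

A \emph{cograph} is a graph with no induced path on four vertices. Given an arbitrary graph $G$, we want to list its \emph{minimal cograph completions}: the cographs on the same vertex set that contain $G$ and are inclusion-wise minimal with this property. Since cographs are closed under complement, this is equivalent to listing \emph{minimal cograph deletions}, that is, maximal edge-subgraphs that are cographs.

There may be exponentially many solutions, so we use the measures of Johnson \emph{et al.}~\cite{jyp}. An algorithm is \emph{output polynomial} if its total time is polynomial in the sizes of the input and the output. It has \emph{polynomial delay} if the time before the first output, between two outputs and after the last one is polynomial in the size of the input alone.

One minimal cograph completion can be computed efficiently, as shown by Lokshtanov \emph{et al.}~\cite{lmp} and Crespelle \emph{et al.}~\cite{clpt}. For listing problems of this kind, the main tool is \emph{Proximity Search}, due to Conte \& Uno~\cite{cu,cgmuv}. It traverses a graph of polynomial out-degree whose vertices are the solutions. Brosse, Lagoutte, Limouzy, Mary and Pastor~\cite{bllmp} applied it to maximal induced sub-cographs and to minimal threshold deletions, and treated split completions by a separate argument. Cao~\cite{cao} handled maximal induced subgraphs for many classes, and Brosse, Limouzy and Mary~\cite{blm} listed minimal chordal completions with polynomial delay and polynomial space. For cographs, both edge versions are marked as open in~\cite{bllmp}. To our knowledge, not even an output polynomial algorithm was known for them.

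\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
Class & Max.\ induced subgraphs & Min.\ deletions & Min.\ completions\\\hline
Split & poly.\ delay and space \cite{cao} & poly.\ delay and space \cite{bllmp} & poly.\ delay and space \cite{bllmp}\\\hline
Cograph & poly.\ delay \cite{bllmp} & \textbf{poly.\ delay}, Thm.~\ref{thm:main} & \textbf{poly.\ delay}, Thm.~\ref{thm:main}\\\hline
Threshold & poly.\ delay and space \cite{cao} & poly.\ delay \cite{bllmp} & poly.\ delay \cite{bllmp}\\\hline
\end{tabular}
\caption{The problems tabulated in \cite{bllmp}, with the two open entries filled in.}\label{tab}
\end{table}

We prove that both problems can be solved deterministically with polynomial delay (Theorem~\ref{thm:main}), which completes Table~\ref{tab}. The degree of the polynomial is very large. The algorithm uses exponential space, and we do not know whether polynomial space can be achieved with the same delay.

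A minimal completion of a connected graph is described, at the top of its cotree, by a partition of the vertices that we call a frame. One can often pass to a frame with fewer parts by distributing one part among the others. To undo this, one has to guess which vertices were distributed, and there are exponentially many possibilities. We therefore let solutions share the work. Each solution makes polynomially many attempts, and counters ensure that attempts reaching the same subproblem make different guesses. These counters are the rotor-router mechanism, see~\cite{hp}. The core of the proof is that every guess we need is reached by at least as many attempts as it has options.

Section~\ref{sec:def} introduces frames. Section~\ref{sec:sep} shows that small separators force many solutions. Section~\ref{sec:alg} describes the algorithm. Section~\ref{sec:missed} studies the frames it might miss, and Section~\ref{sec:spread} proves that there are none.

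\section{Notations and definitions}\label{sec:def}

The input graph $G$ has vertex set $V$, with $n=|V|\ge2$. Unless another graph is named, adjacency, connectivity and components of vertex sets refer to $G$. We write $X+v$ and $X-v$ for adding and removing a vertex. Two disjoint sets are \emph{complete} (resp.\ \emph{anticomplete}) to each other if all (resp.\ no) edges between them are present. We write $\oplus$ for disjoint union, $\otimes$ for join, $K_X$ for the clique on $X$, and $\NB_H[a]=V\setminus N_H(a)$, a set which contains $a$.

A graph is \emph{co-connected} if its complement is connected, and its \emph{co-components} are the components of its complement. A cograph on at least two vertices is either disconnected or a join, but not both~\cite{cls}. We identify the nodes of its cotree with their vertex sets. These are modules, and the connected ones with at least two vertices are the \emph{join nodes}.

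From now on, \emph{completion} means cograph completion. A \emph{solution of} $X\subseteq V$ is a minimal completion of $G[X]$, and $\nu(X)$ is their number. An induced $P_4$ has three solutions. Let $[X]$ be the completion of $G[X]$ obtained by turning every component into a clique.

\begin{defi}[Patterns and frames]
A set is \emph{separable} if it is a singleton or is disconnected. A \emph{pattern} is a family of disjoint separable sets, its \emph{parts}, such that the union of any two is connected. A \emph{frame} is a pattern that covers $V$. A completion $H$ \emph{respects} $X$ if $H[X]$ is co-connected.
\end{defi}

Every component of a part has a neighbour in every other part. A set respected by some completion is separable. Hence, if $H$ respects two parts of a pattern, they are complete to each other in $H$. Items (i) and (ii) below are a form of the characterisation of minimal completions in~\cite{lmp}.

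\begin{lem}\label{lem:frames}
\begin{enumerate}
\item[(i)] The solutions of a disconnected graph are the disjoint unions of solutions of its components.
\item[(ii)] The solutions of a connected graph are the joins of solutions of the parts of a frame. This frame is the set of co-components of the solution.
\item[(iii)] From a completion $F$ one can compute in polynomial time a solution $\complete(F)\subseteq F$.
\item[(iv)] If $X$ and $X'$ are disjoint, then $\nu(X\cup X')\ge\nu(X)\nu(X')$.
\end{enumerate}
\end{lem}

\begin{proof}
Item (i) is clear. Let $H$ be a solution of a connected graph. Its co-components are separable, and it induces a solution on each of them. If the union of two of them were disconnected, we could delete the edges of $H$ between the components of this module. So they form a frame. Conversely, let $H$ be a join of solutions over a frame, and let $H'\subseteq H$ be a completion. The co-components of $H'$ are separable unions of parts, hence are the parts. Thus $H'=H$.

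For (iii), if $G$ is disconnected, recurse on its components. Otherwise start from the co-components of $F$, merge two sets as long as their union is disconnected, and recurse on the resulting sets. For (iv), apply $\complete$ to the join of a solution of $X$ and a solution of $X'$. By minimality, the result still induces these two solutions.
\end{proof}

We use three more terms.
\begin{itemize}
\item A vertex $v\notin Q$ \emph{fits in} a separable set $Q$ if it is anticomplete to some component of $Q$. Then $[Q+v]$ is disconnected and respects $Q$.
\item A set $Q\subseteq Y$ is \emph{split in} $Y$ if it meets two components of $Y$. Then $[Y]$ respects $Q$, and $Q$ has two components such that every vertex of $Y\setminus Q$ is anticomplete to one of them.
\item A set $Y$ disjoint from $Q$ \emph{holds} $Q$ if some component of $Y\cup Q$ contains $Q$ and at least two components of $Y$.
\end{itemize}

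\begin{lem}\label{lem:read}
Let $\Pi$ be a nonempty pattern with union $U$, and let $Y$ hold every part of $\Pi$. Let $H$ be a completion that respects these parts and has no edge between distinct components of $Y$. Then there are $a,b\in Y$ such that $(\NB_H[a]\cup\NB_H[b])\cap(Y\cup U)=Y$.
\end{lem}

\begin{proof}
It suffices to find $a,b$ in distinct components of $Y$ that are complete to $U$ in $H$. We use induction on $|Y|$. The co-component $M$ of $H[Y\cup U]$ containing $Y$ consists of $Y$ and the parts of a subfamily $\Pi'$. In $H$, it is complete to the other parts. If $\Pi'$ is empty we are done. Otherwise the parts of $\Pi'$ lie in a single component $K$ of $M$. As $M$ is disconnected, $Y\cap K$ is a proper subset of $Y$. It is a union of components of $Y$ and holds every part of $\Pi'$, so the induction hypothesis applies.
\end{proof}

\section{Small separators and the number of solutions}\label{sec:sep}

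A set $S$ \emph{cuts} a connected set $K$ if $K\setminus S$ is disconnected. A connected set is \emph{supple} if it is cut by $r_0$ disjoint sets of size at most $3$, where $r_0$ is a large absolute constant. We show that supple sets have more solutions than subsets, and deduce that few cut vertices leave few solutions.

\begin{lem}\label{lem:tour}
Let $K$ be connected and $\rho\in K$. Let $S_1,\dots,S_r\subseteq K-\rho$ be disjoint sets that cut $K$, with $r\ge15$, and let $K_i$ be the component of $\rho$ in $K\setminus S_i$. Then at least $r/6$ of the $K_i$ are each cut by at least $r/6$ of the $S_j$.
\end{lem}

\begin{proof}
For each $i$, choose a path from some $u_i\in K_i$ to some $w_i\in K\setminus(K_i\cup S_i)$ with its inner vertices in $S_i$. All but at most $2r$ pairs $i<j$ satisfy $u_i,w_i\notin S_j$. For such a pair, suppose that $S_j$ does not cut $K_i$. Then $u_i\in K_j$, hence $w_i\in K_j$, and so $S_i$ cuts $K_j$. Thus $S_j$ cuts $K_i$ for at least $\binom r2-2r\ge r^2/3$ ordered pairs, which implies the claim.
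\end{proof}

\begin{lem}\label{lem:bfs}
Span each component of a set $X$ by a breadth-first search tree. Then at least $|X|/7$ vertices are leaves (have no child), or $X$ contains at least $|X|/7$ disjoint induced $P_4$.
\end{lem}

\begin{proof}
If there are $\ell$ leaves, the trees can be partitioned into $\ell$ downward paths. These are induced and contain at least $(|X|-3\ell)/4$ disjoint $P_4$.
\end{proof}

\begin{lem}\label{lem:supple}
Let $\varepsilon=10^{-6}$. If $r_0$ is large enough, every supple set $K$ satisfies $\nu(K)\ge2^{(1+\varepsilon)|K|}$.
\end{lem}

\begin{proof}
Let a connected set $J$ be cut by disjoint $S,S'\subseteq J$ of size at most $3$. We first \emph{precolour} at most nine vertices red or blue, so that both colour classes are disconnected in every extension of the colouring to a subset of $J$.

If $J=S\cup S'$, colour $S$ blue and $S'$ red. Otherwise, take any component $R$ of $J\setminus(S\cup S')$ and $\rho\in R$. By symmetry, $R$ has a neighbour $p\in S$. Choose $w$ in a component of $J\setminus S$ avoiding $\rho$, and $w'$ likewise for $S'$. We can take $w\neq w'$, since otherwise all neighbours of $w$ in $J$ would lie in $S\cap S'$. Colour $S+w'$ blue and $S'+w+\rho$ red. The blue set $S$ separates $\rho$ from $w$, and the red set $S'$ separates $p$ from $w'$. Note that $\rho$ is the only precoloured vertex of $R$. Distinct extensions to a connected set give distinct frames of that set.

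Now let $S_1,\dots,S_{r_0}$ cut $K$. For each $\rho\in K$, apply Lemma~\ref{lem:tour} twice, ignoring the set that contains $\rho$ if there is one. We get at least $r_0^2/250$ ordered pairs $(i,j)$ such that the component of $\rho$ in $K\setminus(S_i\cup S_j)$ is cut by at least $r_0/40$ of the sets. Some pair serves at least $|K|/250$ vertices $\rho$. At most $120$ components can meet $r_0/40$ of the sets. So one of these components, $R$, has $|R|\ge|K|/30000$.

Precolour $K$ using $S_i$, $S_j$ and $R$. By Lemma~\ref{lem:frames}, $\nu(K)$ is at least the sum of $\nu(\text{red})\nu(\text{blue})$ over all extensions. Apply Lemma~\ref{lem:bfs} to $R$, and let $h=\lceil|R|/7\rceil-10$.

Suppose that $R-\rho$ contains $h$ disjoint induced $P_4$. Each monochromatic one contributes a factor $3$, so the $16$ colourings of a $P_4$ have total weight $20$. Hence $\nu(K)\ge2^{|K|-9}(5/4)^h$.

Otherwise, take a second precolouring, for $R$ itself, and a set $\Lambda$ of $h$ leaves avoiding $\rho$ and the vertices of this second precolouring. For each $\Lambda'\subseteq\Lambda$, colour $\Lambda'$ blue and $R\setminus\Lambda'$ red. As $R\setminus\Lambda'$ is connected, the second precolouring gives $\nu(\text{red})\ge\nu(R\setminus\Lambda')\ge2^{|R\setminus\Lambda'|-9}$. Summing over $\Lambda'$ and over the extensions to $K\setminus R$ gives $\nu(K)\ge2^{|K|-18}(3/2)^h$.

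Since $|K|\ge r_0$, both bounds are sufficient when $r_0$ is large.
\end{proof}

\begin{defi}[Hard vertices and gates]
Let $W$ be connected. A vertex $v\in W$ is \emph{hard} in $W$ if $W-v$ is disconnected and $\nu(W-v)<2^{|W|-1}$. A vertex $y$ is a \emph{gate} of $W$ if there is $S\subseteq W$ with $y\in S$ and $|S|\le3$ such that at least $\varepsilon|W|/16$ vertices lie in non-supple components $K$ of $W\setminus S$ for which $y$ has a neighbour in $K$ and a neighbour in $W\setminus(K\cup S)$.
\end{defi}

Gates can be found in polynomial time by exhaustive search.

\begin{lem}\label{lem:gates}
There is an absolute constant $q$ such that every connected set has at most $q$ gates. Moreover, let $v$ be hard in $W$ and let $z,z'\notin W$ be distinct.
\begin{enumerate}
\item[(i)] The vertex $v$ is a gate of $W$.
\item[(ii)] If $W+z-v$ is connected, then $v$ and $z$ are gates of $W+z$.
\item[(iii)] If $W+z+z'-v$ is connected, then $z$ or $z'$ is a gate of $W+z+z'$.
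\end{enumerate}
\end{lem}

\begin{proof}
Fix a set $S_y$ for each gate $y$. By double counting, it suffices to bound by a constant the number of gates for which a given vertex $\rho$ lies in one of the counted components, say $K_y$. If there are too many, the sunflower lemma~\cite{er} gives $6r_0$ of them whose sets pairwise intersect in the same kernel $S_0$, with $y\notin S_0$. Each $S_y\setminus S_0$ cuts the component of $\rho$ in $W\setminus S_0$, because $y$ has neighbours in $K_y$ and outside $K_y\cup S_y$. By Lemma~\ref{lem:tour}, some $K_y$ is supple, a contradiction.

Let $v$ be hard, and let $\ell$ vertices lie in non-supple components of $W-v$. By Lemma~\ref{lem:supple}, $(1+\varepsilon)(|W|-1-\ell)<|W|-1$, so $\ell\ge\varepsilon|W|/4$. Items (i) and (ii) follow, since $v$, and in (ii) also $z$, is adjacent to all components of $W-v$.

In (iii), each component is adjacent to $z$ or $z'$. We may assume that the non-supple ones adjacent to $z$ contain $\varepsilon|W|/8$ vertices or more. If $z$ is adjacent to two components, it is a gate, with $S=\{v,z,z'\}$. Otherwise $z$ is adjacent to a single component $K$. If $z'$ is adjacent to $K$, it is adjacent to all components and is a gate. If not, $zz'$ is an edge and $z$ is a gate, with $S=\{v,z\}$.
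\end{proof}

\section{The algorithm}\label{sec:alg}

The algorithm depends on large constants $c_0$ and $c$, fixed at the end of the proof. For a partition $P$ of $V$, let $\sol(P)=\complete(\bigotimes_{X\in P}[X])$, where empty sets are ignored. If $P$ is a frame, it is the frame of $\sol(P)$. We first assume that $G$ is connected.

\begin{proc}[A run from a solution $H$]\label{proc}\leavevmode
\begin{enumerate}
\item \emph{View.} Take a set $E$ of at most $c_0$ vertices, and vertices $a_1,\dots,a_4$. Let $Y$ be either empty or
\[\bigl((\NB_H[a_1]\cap\NB_H[a_2])\cup(\NB_H[a_3]\cap\NB_H[a_4])\bigr)\setminus E.\]
Let $\Pi$ be the set of co-components of $H-(E\cup Y)$.

In a \emph{variant}, take also $a_5,a_6,a_7$. Let $Y'=(\NB_H[a_5]\cup\NB_H[a_6])\setminus(E\cup Y)$, and let $\Pi$ be the set of co-components of $H-(E\cup Y\cup Y')$. Add to $Y$ the components of $Y'$ that are anticomplete to the member of $\Pi$ containing $a_7$, and make the rest of $Y'$ a new member of $\Pi$.

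The resulting triple $(E,Y,\Pi)$ is a \emph{view} of $H$.
\item \emph{Transfers.} Apply one of Rules~\ref{r1}--\ref{r3} a prescribed number of times, at most $n$ and possibly zero. Each application \textbf{selects} a vertex from a list and moves it to another set of the partition.
\item \emph{Guess.} Take as list either $Y$, or the vertices of $Y$ that are anticomplete to at least one of two given components of members of $\Pi$. \textbf{Select} a subset $R$ of the list, of prescribed size. Optionally, add to $R$ the components of $Y\setminus R$ that are anticomplete to a given member of $\Pi$. Return $\sol(\Pi\cup\{R\cup E,\,Y\setminus R\})$.
\end{enumerate}
\end{proc}

The three rules are stated where they are needed. Each runs in polynomial time. Apart from the selections, all the choices in a run are \emph{parameters}, and these take polynomially many values. Members of $\Pi$ and their components are specified by one of their vertices. A run is abandoned if some step is undefined.

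A \emph{configuration} consists of the current triple $(E,Y,\Pi)$, the parameters of Steps 2 and 3, and the number of remaining transfers. It records neither $H$ nor the $a_i$. Every configuration has a counter, initially zero and shared by all runs. A run that must select among $d$ options takes the option whose rank is the counter modulo $d$, and increments the counter. Consequently:
\begin{equation}\label{eq:rotor}
\text{after $w\ge d$ visits, each option has been selected at least $\lfloor w/d\rfloor\ge w/(2d)$ times.}
\end{equation}

\begin{vois}
The neighbours of $H$ are produced in three ways.
\begin{itemize}
\item \emph{Moves.} Move one vertex of the frame of $H$ to another part, and apply $\sol$.
\item \emph{Growth.} Take a node $M$ of the cotree and a vertex $x$. Let $M'$ be the set of vertices anticomplete to $M$ in $H$. Let $(A,B)$ be $(M,M'+x)$ or $(M+x,M'\setminus N_G[x])$. If $A$ and $B$ are anticomplete in $G$, produce $\complete\bigl((K_A\oplus K_B)\otimes H[V\setminus(A\cup B)]\bigr)$.
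\item \emph{Runs.} For each value of the parameters, perform $n^c$ runs of Procedure~\ref{proc}.
\end{itemize}
\end{vois}

The growth operation is in the style of Proximity Search~\cite{cu}.

\begin{alg}\label{alg}
Put $\complete(K_V)$ in a queue. While the queue is not empty, remove a solution $H$ and output it. For every join node $M$ of $H$, apply the neighbouring function to the solution $H[M]$ of $G[M]$, and substitute each result for $H[M]$ in $H$. Put in the queue each solution so obtained that has not been seen before. Separate counters are kept for each \emph{context}, that is, for each pair formed by $M$ and the edges of $H$ not inside $M$.
\end{alg}

By Lemma~\ref{lem:frames}, substitution yields solutions of $G$. Solutions and counters are stored in tries. The counters have polynomially many bits, and a subset can be computed from its rank in polynomial time. So Algorithm~\ref{alg} has polynomial delay and makes no repetition. It remains to show that it finds every solution. All numbers of visits below are counted over the whole execution.

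\section{Frames missed by the algorithm}\label{sec:missed}

We prove by induction on $|M|$ that if a found solution has a join node $M$, then every solution of $M$ is found in the same context. Applied to the components of $G$, this proves completeness. Fix $M$ and the context. To lighten notation, write $V$ for $M$; the number $n$ keeps its value.

By induction, if one solution with frame $P$ is found, then all are, and we say that $P$ is \emph{reached}. Suppose for contradiction that some frame is not reached. Let $k$ be the least number of parts of such a frame, and let $\UU$ be the set of unreached frames with $k$ parts. Two facts are used throughout.
\begin{itemize}
\item If a completion $F$ has fewer than $k$ co-components, then $\complete(F)$ is found.
\item If moving one vertex of a frame of $\UU$ to another part gives a frame, then that frame is in $\UU$, since the move can be reversed.
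\end{itemize}
When we move vertices ``as long as possible'', we only make moves that give frames.

\begin{lem}\label{lem:view}
Let $\Pi$ be a nonempty pattern with union $U$, let $Y^+\subseteq V\setminus U$, and let $E_0=V\setminus(U\cup Y^+)$. Let $E_0\subseteq E\subseteq V\setminus U$ with $|E|\le c_0$.
\begin{enumerate}
\item[(i)] Suppose that $Y^+$ holds every part of $\Pi$. Let $F$ be a completion with fewer than $k$ co-components that respects these parts and has no edge between distinct components of $Y^+$. Then $\complete(F)$ is found and has the view $(E,Y^+\setminus E,\Pi)$.
\item[(ii)] Suppose that $\Pi\cup\{Q\}$ is a pattern with $k-1$ parts and that $Q$ is split in $Y^+$. Then $Y^+$ holds every part of $\Pi$. If moreover $[Q'\cup E_0]$ is disconnected and respects $Q'$ for some $Q'\in\Pi$, then at least $\nu(Y^+)$ found solutions have the view $(E,Y^+\setminus E,\Pi)$.
\end{enumerate}
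\end{lem}

\begin{proof}
For (i), apply Lemma~\ref{lem:read} and take $a_1=a_2=a$ and $a_3=a_4=b$. In (ii), for each $X\in\Pi$ the set $Q\cup X$ is connected and meets two components of $Y^+$, so $Y^+$ holds $X$. Apply (i) to the join of any solution $H_0$ of $Y^+$, of $[Q'\cup E_0]$, and of the $[X]$ for $X\in\Pi\setminus\{Q'\}$. The result induces $H_0$ on $Y^+$, so these results are distinct.
\end{proof}

\subsection{Stuck vertices}

\begin{lem}\label{lem:grow}
Let $\QQ\cup\{X\}$ be a pattern in which some $a\in X$ fits in no part of $\QQ$. If a found solution respects all parts of $\QQ$, then some found solution respects them and $X$.
\end{lem}

\begin{proof}
Assume that $X$ is not a singleton. Let $A_0$ be the component of $a$ in $X$, let $B_0=X\setminus A_0$, and let $U$ be the union of $\QQ$. For $Q\in\QQ$, the set $Q+a$ is connected. Hence $a$ is complete to $U$ in every completion respecting the parts of $\QQ$. A growth step in which $A\cup B$ avoids $U$ keeps these parts respected.

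First apply growth with $M=\{a\}$ and $(A,B)=(M,M'+x)$, successively for each $x\in B_0$. We obtain a found solution in which $a$ is anticomplete to $B_0$.

Next suppose that a connected set $A'$ with $a\in A'\subsetneq A_0$ is anticomplete to $B_0$ in the current solution $H$. Let $M$ be the smallest node containing $A'$. It is $\{a\}$ or a join node, so every vertex of $M\setminus A'$ has a neighbour in $A'$ in $H$. Hence $B_0$ avoids $M$, and $B_0\subseteq M'$. The set $M'$ avoids $U$, being anticomplete to $a$. So does $M$: if it met some $Q\in\QQ$, then $H$ would respect the connected set $(Q+a)\cup B_0$. Take $x\in A_0\setminus A'$ adjacent to $A'$ and apply growth with $(M+x,M'\setminus N_G[x])$. Now $A'+x$ is anticomplete to $B_0$. Repeating this, we make $A_0$ anticomplete to $B_0$.
\end{proof}

\begin{lem}\label{lem:move}
Let $X$ and $Q$ be parts of $P\in\UU$, and let $v\in X$ fit in $Q$. Suppose that $X-v$ is disconnected and holds every part other than $X$ and $Q$. Then moving $v$ to $Q$ gives a frame.
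\end{lem}

\begin{proof}
If $v$ has a neighbour in $Q$, let $Q^+=Q+v$ and $F^+=[Q+v]$. Otherwise let $Q^+$ consist of $v$ and all parts anticomplete to $v$, and let $F^+$ be the disjoint union of $v$ and the join of the graphs $[R]$ over these parts $R$. In both cases $Q^+$ forms a pattern with the remaining parts other than $X$. The set $X-v$ holds $Q^+$, because $(X-v)\cup Q^+$ is connected.

Let $F$ be the join of $[X-v]$, $F^+$ and the $[R]$ for the remaining parts. If the move does not give a frame, then $H=\complete(F)$ has fewer than $k$ co-components and is found. It respects all parts of $P$ other than $X$. By Lemma~\ref{lem:read}, it has the view $(\{v\},X-v,P\setminus\{X\})$. Guessing all of $X-v$ reaches $P$, a contradiction.
\end{proof}

\begin{defi}
Let $X$ be a part of a frame of $\UU$, and let $v\in X$.
\begin{itemize}
\item $v$ is \emph{stuck} if it fits in another part but moving it there does not give a frame.
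\item $v$ is \emph{splitting}, with \emph{witness} $Q$, if $Q$ is another part, $Q$ is split in $(X-v)\cup Q$, and $v$ fits in a third part.
\item $v$ is a \emph{link}, with \emph{witness} $Q$, if $X$ has exactly two components, the one containing $v$ is not $\{v\}$, and $v$ is the only neighbour of the part $Q$ in that component.
\end{itemize}
Let $s$ be the largest number of stuck vertices in a part of a frame of $\UU$.
\end{defi}

If $Q$ is a witness of $v$, then $(X-v)\cup Q$ is disconnected. In particular, splitting vertices are stuck. Distinct links in one component have distinct witnesses.

\begin{lem}\label{lem:types}
In a part $X$ of a frame of $\UU$, all but at most two stuck vertices are splitting or links. A splitting vertex with witness $Q$ is hard in $X\cup Q$. Hence each part is a witness of at most $q$ splitting vertices and two links of $X$.
\end{lem}

\begin{proof}
The set $X-v$ is connected for at most two vertices $v$. Let $v$ be any other vertex that is stuck because of a part $Q'$. By Lemma~\ref{lem:move}, $X-v$ fails to hold some part $Q\neq X,Q'$. Either $Q$ is split in $(X-v)\cup Q$, or $Q$ has neighbours in at most one component of $X-v$. In the second case $v$ is a link, because every component of $X$ has a neighbour in $Q$.

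Let $v$ be splitting with witness $Q$ in the frame $P$, and let $Y=(X-v)\cup Q$. By Lemma~\ref{lem:view}(ii), at least $\nu(Y)$ found solutions have the view $(\{v\},Y,P\setminus\{X,Q\})$. Guessing $X-v$ in $Y$ has at most $2^{|Y|}$ options and would reach $P$. By~\eqref{eq:rotor}, $\nu(Y)<2^{|Y|}$. The last claim follows from Lemma~\ref{lem:gates}.
\end{proof}

\subsection{Soluble parts}

A \emph{shelter} of a part $Z$ is a pair $(Q,S)$, where $Q$ is another part, $S\subseteq Z$, $|S|\le2$, and $Q$ is split in $(Z\setminus S)\cup Q$. A \emph{system} is a family of shelters with distinct parts and distinct sets. By Lemma~\ref{lem:types}, any $j$ splitting vertices give a system of at least $j/q$ shelters whose sets are singletons. We call $Z$ \emph{soluble} if $|Z|\le4s$ and it has a system of four shelters whose sets are singletons.

\begin{lem}\label{lem:core}
Some frame of $\UU$ has a part whose vertices are all stuck. Every such part is soluble.
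\end{lem}

\begin{proof}
Choose a frame of $\UU$ and an ordering of its parts so that the sequence of their sizes is lexicographically largest. If each part had a vertex fitting in no earlier part, repeated use of Lemma~\ref{lem:grow} would reach the frame. So in some part every vertex fits in an earlier part. By maximality, all these vertices are stuck.

Let $Z\in P\in\UU$ have only stuck vertices, so that $2\le|Z|\le s$. Suppose that it has fewer than $4q$ splitting vertices. We exhibit a found solution with a view $(E,Z\setminus E,P\setminus\{Z\})$, $E\subseteq Z$. Guessing all of $Z\setminus E$ then reaches $P$, a contradiction.

If $|Z|<8q+16$, choose $v$ with $Z-v$ separable, and a part $Q$ for which $v$ is stuck. Move $v$ to $Q$ and apply $\sol$. The result has fewer than $k$ co-components and respects the parts other than $Z$. Take $E=Z$.

Otherwise $Z$ has a link, and so has two components. Call a component \emph{large} if it has at least $4q+8$ vertices. At least one is large, and a large one has at least six links. For each large component $B$, choose links $v_1,v_2,v_3\in B$ with witnesses $Q_1,Q_2,Q_3$, using distinct witnesses for distinct components. Form the graphs
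\[K_{B-v_1-v_2}\oplus([Q_1]\otimes[Q_2])\qquad\text{and}\qquad[Q_3+v_1+v_2].\]
If the other component $A$ is not large, replace $[Q_1]\otimes[Q_2]$ by $[Q_1]\otimes[Q_2]\otimes K_A$. Let $F$ be the join of these graphs and the $[X]$ for all unused parts $X\neq Z$. Then $H=\complete(F)$ is found and respects the parts other than $Z$. For $a_1\in Q_1$ and $a_2\in Q_2$ we have $B-v_1-v_2\subseteq\NB_H[a_1]\cap\NB_H[a_2]\subseteq Z$. This gives the required view, with $E$ consisting of the chosen links and the small component, if there is one.
\end{proof}

Let $Z\in P\in\UU$ be soluble. Choose two of its four shelters, a \emph{host} $(Q_1,\{v_1\})$ and a \emph{tester} $(Q_2,\{v_2\})$. A \emph{base configuration} has no remaining transfer, and has
\[E=\{v_1,v_2\},\qquad Y=(Q_1\cup Z)\setminus E,\qquad\Pi=P\setminus\{Z,Q_1\}.\]
Its guess selects $|Z|-2$ vertices from the \emph{tester list}: the vertices of $Y$ anticomplete to one of two components of $Q_2$, chosen so that this list contains $Z\setminus E$. One of its options reaches $P$. Lemma~\ref{lem:view}(ii), with $Y^+=Q_1\cup(Z-v_1)$ and $Q'=Q_2$, shows that $(E,Y,\Pi)$ is a view of a found solution.

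\begin{rul}\label{r1}
The parameters are a member of $\Pi$ and a component $C$ of another member. Select a vertex of the first member that is anticomplete to $C$, and move it to the second.
\end{rul}

\begin{lem}\label{lem:flex}
There is an absolute constant $\kappa_1$ with the following property. If $P\in\UU$ has a soluble part $Z$, if $Q,Q'\neq Z$ are distinct parts, and if $C$ is a component of $Q'$, then at most $\kappa_1s$ vertices of $Q$ are anticomplete to $C$.
\end{lem}

\begin{proof}
Choose $Q,Q',C$ to maximise this number $g$, and suppose that $g/s$ exceeds a large constant. Mark two vertices in distinct components of $Q$. Move unmarked vertices of $Q$ anticomplete to $C$ into $Q'$ as long as possible, and let $\Lambda$ be the set moved. At most $s+2$ vertices anticomplete to $C$ remain, so $|\Lambda|\ge g-s-2$.

Every set between $Q\setminus\Lambda$ and $Q$ is disconnected and holds each part other than $Q$ and $Q'$, thanks to the marked vertices. By Lemma~\ref{lem:move} and induction, moving any $\Lambda'\subseteq\Lambda$ gives a frame $P(\Lambda')\in\UU$.

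Choose the host and tester outside $\{Q,Q'\}$. Let $J=\lfloor|\Lambda|/10\rfloor$. When $j=|\Lambda\setminus\Lambda'|\le J$, consider the base configuration of $P(\Lambda')$, modified to have $j$ remaining transfers by Rule~\ref{r1} from $Q$ to $Q'$. Let $w_j$ be the least number of visits of such a configuration. Runs start in each of them, so $w_j\ge n^c$. For $j<J$, each is obtained by one transfer from $|\Lambda|-j$ others, whose lists have at most $j+s+3$ vertices. By~\eqref{eq:rotor},
\[w_j\ge\frac{|\Lambda|-j}{2(j+s+3)}\,w_{j+1}\ge2w_{j+1}.\]
So a base configuration of $P(\Lambda)$ is visited at least $2^J$ times. Its list has at most $2g+4s$ vertices, so it has at most $\bigl(e(2g+4s)/(4s)\bigr)^{4s}\le2^J$ options. Hence $P(\Lambda)$ is reached, a contradiction.
\end{proof}

Put $\kappa=2\kappa_1+4$. A tester list has at most $\kappa s$ vertices, and therefore
\begin{equation}\label{eq:base}
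\text{every base configuration is visited fewer than $2^{\kappa s}$ times.}
\end{equation}
By Lemma~\ref{lem:core}, some base configuration is visited at least $n^c$ times. Hence
\begin{equation}\label{eq:large}
s>(c/\kappa)\log_2n.
\end{equation}
By taking $c$ large, we may thus assume that $s/\log_2n$ exceeds any given constant. We do so without further mention.

\begin{lem}\label{lem:links}
Fix $\delta>0$. If $c_0$ and $c$ are large enough, every part of a frame of $\UU$ has at most $\delta s$ links.
\end{lem}

\begin{proof}
Otherwise some part has components $A$ and $B$, with more than $\delta s/2$ links in $B$. Fix a witness for each. Move vertices of $A$ to other parts as long as possible, obtaining a frame $P$ with a part $Z=A'\cup B$. Each of these links remains the only neighbour of its witness in $B$.

Every vertex of $B$ is anticomplete to two witnesses, and so is stuck. Take two links $u,u'$ with witnesses $R,R'$. The join of $K_{B-u}\oplus(K_{A'}\otimes[R])$, of $[R'+u]$ and of the $[X]$ for the other parts $X\neq Z$ has $k-1$ co-components and respects all parts but $Z$. By Lemma~\ref{lem:grow}, every vertex of $A'$ fits in some other part, and so is stuck. Thus $Z$ is soluble. Choose a host $(Q_1,\{v_1\})$ and a tester $(Q_2,\{v_2\})$. Discard the at most four links that equal $v_1$ or $v_2$, or have witness $Q_1$ or $Q_2$.

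Let $t=2^{\lceil4\kappa/\delta\rceil}$. Choose distinct links $u_{ij}$ with witnesses $R_{ij}$, for $i\neq j$ in $\{1,\dots,t\}$. Put $U_i=\{u_{ij}:j\neq i\}$ and $U=\bigcup_iU_i$. Form $t$ groups of parts by putting $R_{ij}$ in group $j$, and the witness of each remaining link in an arbitrary group. Then $U_j$ is anticomplete to group $j$. Let $Y^+=Q_1\cup(Z\setminus(U+v_1))$, and let $F$ be the join of
\[[Y^+],\qquad[Q_2+v_1],\qquad K_{U_j}\oplus\bigotimes_{R\text{ in group }j}[R]\quad(1\le j\le t),\]
and the $[X]$ for all unused parts $X\ne Z$. By Lemma~\ref{lem:view}, $\complete(F)$ is found and has the view $(E,Y^+\setminus E,P\setminus\{Z,Q_1\})$, where $E=U+v_1+v_2$.

Distinct groupings give distinct solutions. Indeed, a solution arising both with $R$ in group $i$ and with $R$ in group $j$ would respect the connected set $R\cup R_{ij}\cup R_{ji}\cup\{u_{ij},u_{ji}\}$. So at least $t^{\delta s/2-t^2-4}\ge2^{\kappa s}$ found solutions have this view. Guessing $Z\setminus E$ in the tester list then reaches $P$, a contradiction.
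\end{proof}

\section{Spreading a part over its shelters}\label{sec:spread}

We now contradict~\eqref{eq:base}. We place single vertices of a soluble part into many other parts. There are many ways to do this, and we show that the placed vertices can be recognised in short lists. Transfers then bring many runs to the same base configuration.

\subsection{Preparing the frame}

\begin{lem}\label{lem:prep}
For each fixed $\alpha\in(0,1/2]$ there is $\eta>0$ such that the following holds when $c_0$ and $c$ are large enough. Let a part $X$ of a frame of $\UU$ have at least $\alpha s$ splitting vertices and a system of $L$ shelters whose sets lie in a common set of at most $s+2$ vertices. Assume that either
\begin{enumerate}
\item[(I)] these sets are singletons and $L\ge\alpha s/q$, or
\item[(II)] these sets are pairs and $L\ge s^{3/2}$.
\end{enumerate}
Then some $P\in\UU$ has a soluble part $Z$, a part $Q^*$ with a component $C^*$, and at most $c_0$ \emph{reserved} parts, including $Z$, its host, its tester and $Q^*$, with the following properties. Call \emph{candidates} the vertices outside $Q^*$ that are anticomplete to $C^*$.
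\begin{enumerate}
\item[(a)] In each unreserved part, all but at most two candidates are stuck.
\item[(b)] At least $\eta L$ unreserved parts $Q$ have a component $C$ such that at least $\eta s$ candidates of $Z$ are adjacent to $Q$ and anticomplete to $C$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\theta>0$ small in terms of $\alpha$ and $\kappa$, and then $r$ with $2^{-r}\le\theta/16$. From the splitting vertices take a system of $r+5$ shelters. Reserve their parts and $X$, and drop the shelters with reserved parts from the given system.

Let $D\subseteq X$ consist of the splitting vertices and the sets of the given system, so that $|D|\le2s+2$. Every vertex of $X\setminus D$ fits in the first reserved shelter, even after other such vertices have been moved there. Move them there as long as possible. The unmoved ones are stuck, so the remaining part $Z$ satisfies $\alpha s\le|Z|\le4s$. The other shelters are still shelters of $Z$. Four of the reserved ones make it soluble.

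Let $T_1,\dots,T_r$ be the parts of the last $r$ reserved shelters. For each $i$, all but one vertex of $Z$ are anticomplete to one of two components of $T_i$. So we can greedily choose a component $C_i$ of each $T_i$ such that all but $2^{-r}|Z|+r$ vertices of $Z$ are anticomplete to some $C_i$.

For each shelter $(Q,S)$ of the given system, mark two vertices of $Q$ in distinct components of $(Z\setminus S)\cup Q$. As long as possible, move an unmarked vertex of an unreserved part that is anticomplete to some $C_i$ into $T_i$. Let $P$ be the resulting frame. The marks preserve the given system, and each $C_i$ is still a component of $T_i$. Property (a) holds for each choice $C^*=C_i$.

\medskip\noindent\emph{Claim.} The given system has no three shelters $(Q,S)$, $(Q',S')$, $(Q'',S'')$ with $S\cap S'=\varnothing$ whose parts each have at most $\theta s$ neighbours in $Z$.

\medskip
Suppose that it has. Let $(Q_2,\{v_2\})$ be the tester, let $E=S+v_2$, and consider the triple
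\[\bigl(E,\ Y=(Q\cup Z)\setminus E,\ P\setminus\{Z,Q\}\bigr).\]
Let $R$ be the set of vertices of $Z\setminus E$ adjacent to $Q$ or $Q''$. Then $Z\setminus E$ is the union of $R$ and the components of $Y\setminus R$ anticomplete to $Q''$. By Lemma~\ref{lem:flex}, the tester list in $Y$ has at most $\kappa s$ vertices. So $P$ is reached by a guess with at most $(e\kappa/(2\theta))^{2\theta s}\le2^{\alpha s/10}$ options. It suffices to show that $2^{\alpha s/10}$ found solutions have this triple as a view.

Apply Lemma~\ref{lem:bfs} to $Z$, rooting each tree at a neighbour of $Q$. If $Z$ contains $|Z|/7$ disjoint induced $P_4$, then $\nu(Q\cup(Z\setminus S))\ge3^{|Z|/7-2}$. We conclude by Lemma~\ref{lem:view}(ii), putting $S$ with $Q'$.

Otherwise, let $\Lambda$ be the set of leaves outside $E\cup S'$ with no neighbour in $Q\cup Q'\cup Q''$. Then $|\Lambda|\ge\alpha s/7-3\theta s-5\ge\alpha s/10$. For $\Lambda'\subseteq\Lambda$, apply $\sol$ to the partition obtained from $P$ by replacing $Z,Q,Q'$ with
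\[Y_1=Q\cup(Z\setminus(S\cup\Lambda'))\qquad\text{and}\qquad Y_2=Q'\cup S\cup\Lambda'.\]
The result is found, and respects all parts but $Z$. Take $a_1=a_2$ and $a_3=a_4$ in $Q$, in distinct components of $Y_1$. Take $a_5,a_6\in Q'$ in distinct components of $Y_2$, and $a_7\in Q''$. In the variant of Step 1, the set $Y'$ consists of $Q'$ and some vertices of $\Lambda'$. Exactly the latter are added to $Y$, so we get the required view.

If one solution arose from two sets $\Lambda'$ that differ at $z$, then $z$ would have a non-neighbour in both $Q$ and $Q'$ in it. Each vertex of $Z\setminus\Lambda$ has one in $Q\cup Q'$. The solution would therefore respect the connected set $Q\cup Q'\cup(Z\setminus\Lambda)+z$, which is impossible. So we get $2^{|\Lambda|}$ distinct solutions, and the claim is proved.

\medskip
Among any $|Z|+3$ pairs in $Z$, two are disjoint. So in both cases (I) and (II), at least $L/2$ shelters $(Q,S)$ have more than $\theta s$ neighbours in $Z$. At least $\theta s/2$ of these neighbours lie outside $S$ and are anticomplete to some $C_i$. Hence at least $\theta s/(4r)$ are anticomplete to the same $C_i$ and to the same component of $Q$. One index $i$ serves at least $L/(2r)$ shelters. Take $C^*=C_i$ and $\eta=\theta/(4r)$.
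\end{proof}

\subsection{Placements}

A run must recognise the parts in (b) without knowing $Z$. It does so from a small sample of $Z$. We use two standard results.
\begin{itemize}
\item For each $p$ there is an explicit family of $n^{O(1)}$ maps $V\to\{1,\dots,p\}$ under which any two vertices collide with probability at most $1/p$~\cite{cw}.
\item For fixed $\xi>0$ and $p$ a power of two, walks on expanders give, in time polynomial in $p$ and $n$, a family of sequences of $t=O(\log n)$ elements of $\{1,\dots,p\}$ with the following property. For any $n$ subsets, there is one sequence whose fraction of terms in each subset is within $\xi$ of the density of that subset~\cite{gillman,healy}.
\end{itemize}

\begin{lem}\label{lem:sample}
Fix $\beta\in(0,1)$. From a set $A\subseteq V$ one can compute in polynomial time a family $\mathcal S(A)$ of sequences of $O(\log n)$ vertices such that the following holds. For nonempty $A$, for $Z'\subseteq A$ and for at most $n$ sets $N_i\subseteq Z'$, there are a sequence $\sigma$ in $Z'$ and an integer $\tau$ such that:
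\begin{itemize}
\item $\sigma\in\mathcal S(A')$ for every $A'\subseteq A$ containing the terms of $\sigma$;
\item if $|N_i|\ge4\beta|A|$, then $N_i$ contains at least $\tau$ terms of $\sigma$;
\item if $N_i$ contains at least $\tau$ terms of $\sigma$, then $|N_i|\ge\beta|A|$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\xi=\beta^2/2$. Consider all powers of two $p\le2n/\beta$, all maps $h$, all sampling sequences, and all their subsequences in which each term has exactly one preimage in $A$. Put the sequences of these preimages in $\mathcal S(A)$.

Choose $p$ with $|A|/\beta\le p\le2|A|/\beta$. For some $h$, at most $|A|^2/p\le\beta|A|$ vertices of $A$ collide with another vertex of $A$. Let $Z''$ be the set of non-colliding vertices of $Z'$. Take a sequence that estimates the densities of all $h(N_i\cap Z'')$ within $\xi\le\beta|A|/p$. Let $\sigma$ consist of the preimages of its terms in $h(Z'')$, and let $\tau=\lceil2\beta|A|t/p\rceil$. The three properties follow.
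\end{proof}

Assume the conclusion of Lemma~\ref{lem:prep}, and let $(E,Y,\Pi)$ be the triple of the base configuration. Let $A$ be the set of candidates in $Y$, so that $\eta s-2\le|A|\le\kappa s$. For each component $C$ of an unreserved part $Q$, let $N_C$ be the set of vertices of $A\cap Z$ adjacent to $Q$ and anticomplete to $C$. Apply Lemma~\ref{lem:sample} to these sets, with $Z'=A\cap Z$ and $\beta=\eta/(8\kappa)$.

Call an unreserved member of $\Pi$ \emph{open} if it has a component $C$ such that at least $\tau$ terms of $\sigma$ are adjacent to the member and anticomplete to $C$. At least $\eta L$ parts are open. For each, fix such a $C$, and call $N_C$ minus the terms of $\sigma$ its \emph{pool}. By~\eqref{eq:large}, every pool has at least
\[m=\lfloor\mu s\rfloor\text{ vertices,}\qquad\text{where }\mu=\min(\beta\eta/2,\ \eta\alpha/q)\text{ depends only on }\alpha.\]
There are also at least $m$ open parts.

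A \emph{placement} consists of distinct open parts $R_1,\dots,R_i$, with $i\le m$, and distinct vertices $z_j$ in their respective pools. Its configuration is obtained from the base configuration by moving each $z_j$ from $Y$ to $R_j$, and has $i$ remaining transfers. The new $\Pi$ forms a pattern with the host. By Lemma~\ref{lem:view}(ii), its triple is a view of a found solution.

The parameters of Rules~\ref{r2} and~\ref{r3} are $s$, $m$, $\tau$, the component $C^*$, the reserved members, and a sequence $\sigma\in\mathcal S(A')$, where $A'$ is the set of candidates in $Y$ when the run starts. Our $\sigma$ is available in every placement, so each placement configuration is visited at least $n^c$ times. A placement does not change which members are open, because $C$ remains a component of $R_j+z_j$.

Call a candidate $y$ of an open member $X$ \emph{free} if $(X-y)\cup X'$ is connected for all other members $X'\in\Pi$. Each $z_j$ is free. In $P$, fix a witness for each splitting vertex and each link, treating a vertex that is both as splitting. Let $q'=2q+8$. By (a) and Lemma~\ref{lem:types}, we have:
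\begin{quote}
$(*)$ With at most $q'$ exceptions, the free candidates coming from an open part $R$ are stuck in $P$ and have a witness $R'$ other than $Z$ and the host. For each of them, $R$ or $R'$ has received a vertex of the placement.
\end{quote}

\subsection{Parts with many shelters}

\begin{rul}\label{r2}
Select a free candidate of any open member, and move it to $Y$.
\end{rul}

\begin{lem}\label{lem:many}
Fix $\alpha\in(0,1/2]$. If $c_0$ and $c$ are large enough, no part satisfies the hypotheses of Lemma~\ref{lem:prep} in case (II).
\end{lem}

\begin{proof}
Otherwise there are $L'\ge\eta s^{3/2}$ open parts. Choose a sequence of $m$ distinct open parts uniformly at random. The open parts have at most $L's$ stuck vertices. For each one, the probability that its part or its witness is chosen is at most $2m/L'$. So for at least half of the sequences, at most $4ms$ stuck vertices are affected. By $(*)$, for every placement on a prefix of such a sequence, the list of Rule~\ref{r2} has at most $\ell=4ms+m+q'L'$ vertices.

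There are at least $(L'/2)^m$ sequences, and each carries at least $m!$ placements. Apply~\eqref{eq:rotor} repeatedly, summing at each configuration over the placements with one more vertex. The base configuration is visited at least
\[\frac12\Bigl(\frac{L'}2\Bigr)^m\frac{m!}{(2\ell)^m}\ \ge\ \frac12\Bigl(\frac{L'm}{4e\ell}\Bigr)^m=\bigl(\Omega(\sqrt s)\bigr)^m\]
times. As $m=\lfloor\mu s\rfloor$, this contradicts~\eqref{eq:base}.
\end{proof}

\subsection{The remaining case}

Take a part with $s$ stuck vertices. By Lemma~\ref{lem:types} and Lemma~\ref{lem:links} with $\delta=1/4$, at least $s/2$ of them are splitting. So Lemma~\ref{lem:prep} applies in case (I) with $\alpha=1/2$, and the corresponding $\mu$ is an absolute constant. Choose $\delta>0$ small in terms of $\mu$, $q$ and $\kappa$. We shall use Lemma~\ref{lem:links} with this $\delta$, and Lemma~\ref{lem:many} with $\alpha=\delta$.

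Number the vertices of $G$, and order the open members by their smallest vertex adjacent to $C^*$. Such a vertex exists. It is never a candidate, so placements do not change this order.

\begin{rul}\label{r3}
Let $X_1,\dots,X_m$ be the first $m$ open members, in increasing or decreasing order. This \emph{direction} is a parameter. When $i$ transfers remain, select one of the following three lists. Then select a vertex in it, using a separate counter for each list, and move it to $Y$.
\begin{enumerate}
\item The free candidates of $X_i$.
\item The candidates of $X_i$ that are gates of $X_i\cup X_l$ for at least $s^{3/4}$ indices $l<i$.
\item The vertices of degree at least $s^{3/4}$ in the following graph $\Gamma$ on the candidates of $X_i$. A pair $xy$ is an edge if, for some other member $X'$, both $x$ and $y$ are gates of $X_i\cup X'$, and $X'$ is split in $(X_i-x-y)\cup X'$.
\end{enumerate}
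\end{rul}

\begin{lem}\label{lem:final}
For one of the two directions, the base configuration is visited at least $2^{\kappa s}$ times.
\end{lem}

\begin{proof}
Fix a placement $z_1,\dots,z_m$ on the first $m$ open parts $R_1,\dots,R_m$, numbered in one of the directions. \emph{Step $i$} is the configuration in which exactly $z_1,\dots,z_i$ are placed. Let $\ell_i$ be the size of the shortest list containing $z_i$ at step $i$. List 1 contains $z_i$, so $\ell_i\le s+3$. By Lemma~\ref{lem:gates}, List 2 has at most $qm/s^{3/4}$ vertices.

Call $R_i$ \emph{heavy} if it has at least $\delta s$ splitting vertices. We bound List 3 when $R_i$ is heavy. At most $s+2$ edges of $\Gamma$ contain $z_i$. Each member $X'$ accounts for at most $q^2$ edges, so those that have received a vertex account for at most $q^2m$. Any other edge $xy$ gives a shelter $(X',\{x,y\})$ of $R_i$ in $P$, and $R_i$ has at most $s+2$ candidates. By Lemma~\ref{lem:many}, there are at most $q^2s^{3/2}$ such edges. So List 3 has $O(s^{3/4})$ vertices.

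Call step $i$ \emph{fast} if $z_i$ is in List 2, or if $R_i$ is heavy and $z_i$ is in List 3. At a fast step, $\ell_i=O(s^{3/4})$. We claim that in one of the two directions
\begin{equation}\label{eq:prod}
\prod_{i=1}^m\ell_i\le\bigl((2q+4)\delta s\bigr)^m.
\end{equation}
If some direction has at least $\delta m$ fast steps, this holds because $s$ is large. So assume that both have fewer.

Count the ordered pairs $(i,l)$ such that $z_i$ is a gate of $(R_i+z_i)\cup(R_l+z_l)$. Those with $l<i$ are counted by List 2 in one direction, and those with $l>i$ in the other. Hence there are at most $2\delta m^2+2ms^{3/4}$ such pairs.

Now fix a direction and sum the sizes of List 1 over all steps. At each step, the vertex $z_i$, the exceptions in $(*)$ and the links contribute at most $1+q'+\delta s$. If $R_i$ is not heavy, its splitting vertices contribute at most $\delta s$ more. It remains to count the free splitting vertices $x$ of heavy parts $R_i$, with a witness $R'$ as in $(*)$. Such an $x$ is hard in $R_i\cup R'$.
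\begin{itemize}
\item Suppose that $R'=R_l$ with $l<i$. Since $x$ is free, Lemma~\ref{lem:gates}(iii) shows that $(i,l)$ or $(l,i)$ is one of the pairs counted above. Each pair accounts for at most $q$ vertices $x$.
\item Otherwise $R'$ has received no vertex at step $i$. By Lemma~\ref{lem:gates}(ii), $xz_i$ is an edge of $\Gamma$. So there are fewer than $s^{3/4}$ such $x$ unless step $i$ is fast, and at most $s$ in any case.
\end{itemize}
Altogether, using $m\le s$,
\[\sum_i\ell_i\le m(1+q'+2\delta s)+q(2\delta m^2+2ms^{3/4})+\delta ms+ms^{3/4}\le(2q+4)\delta ms.\]
The inequality of arithmetic and geometric means gives~\eqref{eq:prod}.

There are at least $m!$ placements on these $m$ parts, and at least half of them satisfy~\eqref{eq:prod} in the same direction. If step $i$ is visited $w\ge n^c$ times, then $z_i$ is selected at least $\lfloor w/(3\ell_i)\rfloor\ge w/(6\ell_i)$ times. Summing over placements as in Lemma~\ref{lem:many}, the base configuration is visited at least
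\[\frac{m!/2}{\bigl(6(2q+4)\delta s\bigr)^m}\ \ge\ \frac12\left(\frac{m}{6e(2q+4)\delta s}\right)^m\]
times. Since $m=\lfloor\mu s\rfloor$, this is at least $2^{\kappa s}$ when $\delta$ is small enough.
\end{proof}

Lemma~\ref{lem:final} contradicts~\eqref{eq:base}. So every frame is reached, which completes the induction of Section~\ref{sec:missed}.

The constants are chosen in the following order, and none depends on $G$. First come $r_0$, $q$ and $\kappa$. Then come $\eta,\beta,\mu$ for $\alpha=1/2$, then $\delta$, and then $\eta,\beta,\mu$ for $\alpha=\delta$. The algorithm tries both values of $\beta$. Finally, $c_0$ bounds the sizes of all sets $E$ and the number of reserved parts, and $c\ge3$ is large enough for every use of~\eqref{eq:large}.

Thus Algorithm~\ref{alg} lists every minimal completion exactly once. Running it on the complement graph and complementing the outputs lists the minimal deletions.

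\begin{thm}\label{thm:main}
The minimal cograph completions (resp.\ deletions) of an arbitrary graph can be enumerated by a deterministic algorithm with polynomial delay and exponential space.
\end{thm}

\end{document}
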